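\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\euO}{\mathfrak O}
\newcommand{\eua}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Galois $p$-groups in quasi-polynomial time]{Unfoldings and the
computation of Galois $p$-groups in quasi-polynomial time over function
fields of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Galois group $G$ of a polynomial of degree $n$ over $\F_q(t)$ can
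be computed in time polynomial in $|G|$, which may be exponential in
$n$. Here we show that, at the cost of a factor $n^{O(\log n)}$, the
order of $G$ can be replaced by the index of its largest normal
$p$-subgroup, where $p$ is the characteristic. In particular, Galois
$p$-groups can be computed in deterministic quasi-polynomial time.
We realize the given extension as a fibre of a cover of a projective
line with cyclic local monodromy. This cover can be found by linear
algebra, and its polar parts supply the information that is usually
obtained from relative invariants.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of computing Galois groups was studied in
\cite{landau,landau-miller}. It was shown there that the Galois group
$G$ of a polynomial over a number field can be found in time polynomial
in $|G|$ and the size of the input, and that solvability can be decided
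in polynomial time. The method for finding $G$ applies equally over
$\F_q(t)$. Whether the dependence on $|G|$ can be removed is a
well-known problem \cite[\S3]{lenstra}. It arises already for
$p$-groups. These can be recognized quickly, as can nilpotent groups
\cite{arvind-kurur}, but a $p$-subgroup of $S_n$ can have order as large
as $p^{(n-1)/(p-1)}$. The algorithms used in practice
\cite{fieker-kluners,sutherland} follow \cite{stauduhar}: they descend
through a chain of maximal subgroups by evaluating relative invariants.
We know of no published bound better than exponential for the cost of
this descent, or for finding the order of a Galois $p$-group over
$\F_q(t)$ by any other method.

In this paper, we carry out the descent for $p$-groups in characteristic
$p$ without evaluating any invariant. We attach to the extension an
auxiliary cover, called an unfolding. In Theorem \ref{unfold} we show
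that an unfolding can be found in quasi-polynomial time, and from this
we deduce:

\begin{theorem}\label{main}
Let $q$ be a power of $p$, and let $f\in\F_q[t][X]$ be monic and
separable of degree $n$ in $X$, and of degree at most $d$ in $t$, where
$d\geq1$. Let $G$ be the Galois group of $f$ over $\F_q(t)$, and let
$m=[G:O_p(G)]$, where $O_p(G)$ is the largest normal $p$-subgroup of
$G$. There is a deterministic algorithm that, given $f$, finds
generators for $G$ as a permutation group on the roots of $f$ in time
$$n^{O(\log n)}\,(m\,d\,p\log q)^{O(1)}.$$
In particular, if $G$ is a nontrivial $p$-group, then $G$ and its order
are found in time $n^{O(\log n)}(d\log q)^{O(1)}$.
\end{theorem}

This is proved in \S2.5. The polynomial need not be irreducible, and the
implied constants are absolute. We stress what remains open: the bound
is not polynomial in $n$, and the method gives no improvement for groups
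of order prime to $p$ or for number fields.

Two classical ideas underlie the construction. One is that $p$-covers of
a line are controlled by their behaviour at the branch points
\cite{harbater,katz}. The other is that embedding problems for
$p$-groups can be solved by averaging against an element of trace one
\cite{witt}.

\subsection{Notation}
Let $\wp(y)=y^p-y$, and let $X^{(p)}$ be the matrix obtained by raising
each entry of $X$ to the $p$th power. Fix $n\geq2$. Let $J$ be the
algebra of strictly upper triangular $n\times n$ matrices and let
$U_k=1+J/J^{2^k}$, regarded as an algebraic group over $\F_p$. Thus
$U_0$ is trivial, while $U=U_K$ for $K=\lceil\log_2n\rceil$ is the full
unitriangular group. For a subgroup $P$ of $U(\F_p)$, let $P_k$ be its
image in $U_k(\F_p)$.

Order the positions $(a,b)$ above the diagonal so that $b-a$ is
nondecreasing. The leading position of $g\neq1$ is the first position at
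which $g-1$ is nonzero. An {\em echelon sequence} for $P$ contains, for
each position that is leading for some element of $P$, one such element
with leading entry $1$. It generates $P$. Echelon sequences, and hence
membership in $P$, a presentation of $P$ and $\Hom(P,\F_p)$, are
computed from generators in time $(pn)^{O(1)}$ by sifting \cite{luks}.

Let $\kappa$ be a finite field of characteristic $p$ with more than
$n^2$ elements, and let $L$ be a function field in one variable with
constant field $\kappa$. Let $D>0$ be a divisor of $L$, and let $u_0$ be
a rational place outside $D$. Put $\euO=\bigcup_j\mathcal L(jD)$. For a
second rational place $u$ outside $D$, put
$\euO_u=\{a\in\euO:a(u_0)=a(u)\}$. Throughout, $R$ is either $\euO$ or
$\euO_u$. Let $R_j=R\cap\mathcal L(jD)$, and let $\eua\subset R$ be the
ideal of functions that vanish at $u_0$.

The {\em size} of $R$ is $\deg D$ plus the length of a dense description
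of these data. Riemann--Roch spaces can be computed in polynomial time
\cite{hess}. So arithmetic and $\F_p$-linear algebra in $R_j$ take time
polynomial in $j$, $p$ and the size of $R$. Because we allow time
polynomial in $p$, finite fields can be constructed, and polynomials
over them factored, deterministically \cite{berlekamp,shoup}.

\subsection{Definition of an unfolding}
We need a monodromy group that is a definite subgroup of $U_k(\F_p)$,
not just a conjugacy class, and a supply of equations whose monodromy is
known to be cyclic.

\subsubsection{Monodromy}
A {\em pointed ring} is a domain $S$ of characteristic $p$ with a
distinguished prime ideal. A homomorphism is pointed if it maps one
distinguished ideal into the other. A matrix $E\in U_k(S)$ is pointed if
it is congruent to $1$ modulo that ideal. The equation $Z^{(p)}=EZ$
defines a finite \'etale $S$-scheme $T(E)$, which is a torsor for
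$U_k(\F_p)$ acting on the right. If $E$ is pointed, let $T^0(E)$ be the
connected component that contains the point $Z=1$ above the
distinguished ideal. Define $\Mon(E/S)\subseteq U_k(\F_p)$ to be its
stabilizer. This group can only shrink under a pointed homomorphism. It
is unchanged when $E$ is replaced by $B^{(p)}EB^{-1}$ with $B$ pointed,
since $Z\mapsto BZ$ identifies the two torsors.

Suppose that $\Mon(E/S)\subseteq Q$. Then $T^0(E)Q$ is the unique
$Q$-subtorsor of $T(E)$ containing the base point. Its formation
therefore commutes with both operations just mentioned. So do the
following two constructions. A polynomial $h$ on $U_k$ that is invariant
under right multiplication by $Q$ restricts on $T^0(E)Q$ to an element
of $S$, which we denote by $h[E]$. A character $\chi\in\Hom(Q,\F_p)$
pushes $T^0(E)Q$ out to an $\F_p$-torsor, whose Artin--Schreier class we
denote by $[\chi,E]\in S/\wp(S)$. This class is linear in $\chi$, and
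\begin{equation}\label{test}
[\chi,E]=0\mbox{ if and only if }\chi\mbox{ vanishes on }\Mon(E/S).
\end{equation}

\subsubsection{Cyclic equations}
Let $\mathrm{AH}(y)\in\F_p[[y]]$ be the reduction of the Artin--Hasse
series $\exp(\sum_iy^{p^i}/p^i)$. Given $g\in U(\F_p)$, inversion of
this series provides a polynomial $\pi$ in $g-1$, without constant term,
such that $\mathrm{AH}(\pi)=g$. Set
$$E_g(w)=\mathrm{AH}(w\pi)\in U(\F_p[w]).$$
This matrix has degree less than $n$ in $w$, and is pointed for the
ideal $(w)$. If $g\equiv1\bmod J^{2^k}$, then
\begin{equation}\label{linear}
E_g(w)\equiv1+w(g-1)\bmod J^{2^{k+1}}.
\end{equation}
The Artin--Hasse map
$(y_0,y_1,\ldots)\mapsto\prod_i\mathrm{AH}(y_i\pi^{p^i})$ is a
homomorphism from the additive group of Witt vectors to $U$. It commutes
with the Frobenius $F$, and sends $1$ to $g$ and $(w,0,\ldots)$ to
$E_g(w)$. It therefore maps the Artin--Schreier--Witt torsor
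$Fy-y=(w,0,\ldots)$ equivariantly into $T(E_g(w))$, preserving base
points. Consequently, for any subgroup $P$ that contains $g$ and any
$\chi\in\Hom(P,\F_p)$,
\begin{equation}\label{cyclic}
\Mon(E_g(w)/\F_p[w])\subseteq\langle g\rangle,\qquad
[\chi,E_g(w)]=\chi(g)w.
\end{equation}
The same holds in each quotient $U_k$.

\subsubsection{Unfoldings}
Let $A\in U(R)$ be pointed for $\eua$, and let $P$ be a subgroup of
$U(\F_p)$. Put $g_1=1$, and let $g_2,\ldots,g_r$ be an echelon sequence
for $P$. Choose distinct $c_0,\ldots,c_r\in\kappa$. With $x$ a new
variable, put $z_i=x-c_i$ and
$$\cA=R[z_0^{-1},\ldots,z_r^{-1}]
=R\oplus\bigoplus_{i=0}^rz_i^{-1}R[z_i^{-1}].$$
We point $\cA$ and the Laurent series rings $R((z_i))$ by the ideals of
elements with all coefficients in $\eua$. Expansion at $c_i$ is then a
pointed homomorphism $\cA\to R((z_i))$.

An {\em unfolding of $A$ along $P$, of level $k$,} consists of pointed
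matrices $\bA\in U_k(\cA)$ and $B_i\in U_k(R((z_i)))$ for
$0\leq i\leq r$, together with Laurent polynomials
$w_i\in\eua[z_i,z_i^{-1}]$ for $1\leq i\leq r$, such that
\begin{equation}\label{unf}
\bA B_i=B_i^{(p)}E_i\mbox{ in }U_k(R((z_i))),\qquad\mbox{where }
E_i=\begin{cases}A&\mbox{for }i=0,\\
E_{g_i}(w_i)&\mbox{for }i\geq1.\end{cases}
\end{equation}
So the cover defined by $\bA$ has the given equation as its fibre at
$c_0$, is split at $c_1$, and has a separate branch point for each
generator of $P$.

\section{Unipotent equations, their unfoldings and the resulting
algorithm for Galois groups}

\subsection{Reading off the characters}
For $a\in R((z_i))$, let $a^-\in z_i^{-1}R[z_i^{-1}]$ denote its polar
part.

\begin{lemma}\label{polar}
Let $a\in\cA$ satisfy $a\equiv a_i\bmod\wp(R((z_i)))$ for
$0\leq i\leq r$, where $a_0\in R$ and $a_1=0$. Then
$$a\equiv\sum_{i\geq2}\left(a_i^--a_i^-(c_1)\right)\bmod\wp(\cA),\qquad
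a_0\equiv\sum_{i\geq2}\left(a_i^-(c_0)-a_i^-(c_1)\right)\bmod\wp(R).$$
\end{lemma}

\begin{proof}
Both the polar part and the constant term commute with $\wp$. Write
$a=a_i+\wp(b_i)$, and replace $a$ by $a-\sum_i\wp(b_i^-)$. Then
$a=a'+\sum_{i\geq2}a_i^-$ for some $a'\in R$. The constant term at $c_1$
shows that $a'+\sum_{i\geq2}a_i^-(c_1)\in\wp(R)$, which is the first
congruence. The constant term at $c_0$ now gives the second.
\end{proof}

\begin{lemma}\label{read}
Given an unfolding of level $k$, we have $\Mon(\bA/\cA)\subseteq P_k$.
If $k=K$, then $\Mon(A/R)\subseteq P$, and for $\chi\in\Hom(P,\F_p)$,
\begin{equation}\label{formula}
[\chi,A]=\sum_{i\geq2}\chi(g_i)\left(w_i^-(c_0)-w_i^-(c_1)\right).
\end{equation}
\end{lemma}

\begin{proof}
Work in $U_k$. Let $\Gamma=\Mon(\bA/\cA)$ and
$\Gamma_i=\Mon(\bA/R((z_i)))\subseteq\Gamma$. By \eqref{cyclic} and
\eqref{unf}, $\Gamma_i\subseteq\langle g_i\rangle$ for $i\geq1$. If $R'$
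is a connected finite \'etale $R$-algebra, then
$R'\otimes_RR((z_0))=R'((z_0))$ is connected, because a series equal to
its own $p$th power is constant. Thus $\Gamma_0=\Mon(A/R)$, and the
$\Gamma_0$-torsor at $c_0$ comes from $R$.

Let $\chi\in\Hom(\Gamma,\F_p)$ vanish on $\Gamma_1,\ldots,\Gamma_r$.
Then a representative of $[\chi,\bA]$ satisfies the hypothesis of Lemma
\ref{polar} with $a_i=0$ for all $i\geq1$. So $[\chi,\bA]=0$, and
$\chi=0$ by \eqref{test}. Since $\Gamma$ is a $p$-group, it follows that
$\Gamma_1,\ldots,\Gamma_r$ generate $\Gamma$. Hence
$\Gamma_0\subseteq\Gamma\subseteq P_k$.

Finally, let $k=K$ and $\chi\in\Hom(P,\F_p)$. The class $[\chi,\bA]$
restricts to $[\chi,A]$ at $c_0$, and to $\chi(g_i)w_i$ at $c_i$ for
$i\geq1$. Lemma \ref{polar} gives \eqref{formula}.
\end{proof}

\subsection{The unfolding}
Lemma \ref{read} has an effective converse.

\begin{theorem}\label{unfold}
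Let $A\in U(R)$ be pointed, with entries in $R_1$, and let $P$ be a
subgroup of $U(\F_p)$ that contains $\Mon(A/R)$. Then $A$ has an
unfolding along $P$ of level $K$. The $w_i$ of such an unfolding can be
computed in time polynomial in $(pn)^{\log n}$ and the size of $R$.
\end{theorem}

We prove this in \S2.3 by raising the level one step at a time. To
measure the growth, let $\lambda,e\geq1$ be integers and put
$$\cR_\lambda=\Bigl\{\sum_{j\geq0}a_jz^j:a_j\in R_{\lambda j}\Bigr\}.$$
This is a $z$-adically complete subring of $R[[z]]$. Say that a series
has {\em type} $(\lambda,e)$ if it lies in $z^{-e}\cR_\lambda$. For
fixed $\lambda$, the parameter $e$ adds under multiplication. Elements
of $R_e$ have type $(\lambda,e)$. An element of $\cA$ has type
$(\lambda,e)$ if its expansions at all the $c_i$ do. In that case its
poles have order at most $e$ and its coefficients lie in
$R_{\lambda e}$. Conversely, these two properties imply type
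$(\lambda,2e)$. An unfolding has type $(\lambda,e)$ if the $w_i$ and all
the entries of $\bA$ and the $B_i$ do.

\subsection{Proof of Theorem \ref{unfold}}
Fix $k<K$, and put $Q=P_k$ and $Q'=P_{k+1}$. Let
$M=J^{2^k}/J^{2^{k+1}}$, so that $1+M$ is the kernel of
$U_{k+1}\to U_k$. The product of two elements of $M$ is zero, and $U_k$
acts on $M$ by left and right multiplication. The conjugation
$\Ad(X)v=XvX^{-1}$ is unitriangular for our ordering of the positions.

Let $1+C$ be the kernel of $Q'\to Q$, and let $\bC\subseteq M$ be the
vector subgroup spanned by $C$. Call the index $i$ {\em new} if the
leading position of $g_i$ is a position of $M$. List the new indices as
$i_1,\ldots,i_s$ in order of leading position. Then the
$\gamma_j=g_{i_j}-1$ form an echelon basis of $C$, in which $\Ad(Q)$ is
unitriangular.

We first construct some invariants of small degree. We then use them to
show that every unfolding of level $k$ has a small approximate lift.
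Finally we find such a lift by linear algebra and correct it. The
invariants may have exponentially many terms, but the algorithm never
computes them.

\subsubsection{Invariants of small degree}
Write $X\in U_k$ for the image of $X'\in U_{k+1}$.

\begin{lemma}\label{inv}
There are polynomial maps over $\F_p$, of degree at most
$N=(pn)^{O(1)}$,
$$\mu:U_{k+1}\to M,\quad\eta:U_{k+1}\to\bC,\quad
\Lambda:U_k\to U_{k+1},\quad\Phi:U_k\to\mathrm{GL}(\bC),$$
with the following properties. The matrix $\Phi(X)$ is unitriangular in
the basis $\gamma_j$, and $\Psi(X)=\Ad(X)\Phi(X)^{-1}:\bC\to M$ also has
degree at most $N$. The maps $\mu,\eta$ are $Q'$-invariant, and
$\Lambda,\Psi$ are $Q$-invariant. We have $\mu(1)=0$, $\eta(1)=0$ and
$\Lambda(1)=1$. Finally, $X''=(1+\mu(X'))X'$ satisfies
\begin{equation}\label{lang}
(X'')^{(p)}(X'')^{-1}=\Lambda(X)\bigl(1+\Psi(X)\eta(X')\bigr).
\end{equation}
\end{lemma}

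\begin{proof}
Let $\theta_0(X)=\prod(1-X_{ab}^{p-1})$, where the product is over the
positions of $U_k$. Since $\sum_{c\in\F_p}(1-(y+c)^{p-1})=1$, summing
over the entries of $g$ from last to first gives
$\sum_{g\in U_k(\F_p)}\theta_0(Xg)=1$. Put
$\theta(X)=\sum_\rho\theta_0(X\rho)$, where $\rho$ runs over
representatives, including $1$, for the cosets $Q\rho$. Then
$\sum_{g\in Q}\theta(Xg)=1$. Moreover $\theta(1)=1$, and $\theta$
vanishes on the rest of $Q$. In what follows, sums are over $g\in Q$,
and $g'\in Q'$ is any lift of $g$.

Let $\widehat X\in U_{k+1}$ be the lift of $X$ that has zeros in the
positions of $M$, and write $X'=\widehat X(1+v(X'))$ with $v(X')\in M$.
Let $M_0\subseteq M$ be spanned by the positions that are not leading
for any $\gamma_j$. Then $M=\bC\oplus M_0$. Let $\pr$ be the projection
onto $M_0$, and put
$$\nu(X')=\sum\theta(Xg)\pr v(X'g').$$
This is independent of the lifts $g'$, and hence is $Q'$-invariant. For
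$b\in M$,
\begin{align*}
\nu(X'(1+b))&=\nu(X')+\sum\theta(Xg)\pr\Ad(g)^{-1}b,\\
\nu((1+b)X')&=\nu(X')+\sum\theta(Xg)\pr\Ad(Xg)^{-1}b.
\end{align*}
On $M_0$, both sums are unitriangular linear functions of $b$. The first
sum vanishes on $\bC$. So, by the first formula, the zeros of $\nu$
above a given $X$ form a single orbit under right multiplication by
$1+\bC$. By the second, there is a unique $\mu(X')\in M_0$ for which
$X''=(1+\mu(X'))X'$ is a zero of $\nu$, and $\mu$ is polynomial.
Uniqueness implies that $\mu$ is $Q'$-invariant.

Put $\sigma(X)=(1+\mu(\widehat X))\widehat X$. Then
$X''=\sigma(X)(1+y(X'))$ with $y(X')\in\bC$. As $(X'g')''=X''g'$,
$$y(X'g')=\Ad(g)^{-1}y(X')+y(\widehat Xg').$$
A different lift $g'$ changes this by an element of $C$, and $\wp$,
applied entrywise, kills $C$. Therefore
$$\eta(X')=\sum\theta(Xg)\,\wp(y(X'g'))$$
is $Q'$-invariant. Furthermore
$$\eta(X')=\Phi(X)\wp(y(X'))+\eta(\widehat X),\qquad\mbox{where }
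\Phi(X)=\sum\theta(Xg)\Ad(g)^{-1}|_{\bC}.$$
The matrix $\Phi(X)$ is unitriangular, and $\Phi(Xg)=\Phi(X)\Ad(g)$ for
$g\in Q$. So $\Psi$ is $Q$-invariant. Now
$$(X'')^{(p)}(X'')^{-1}=\sigma(X)^{(p)}\sigma(X)^{-1}
\bigl(1+\Ad(X)\wp(y(X'))\bigr),$$
which is \eqref{lang} with
$\Lambda(X)=\sigma(X)^{(p)}\sigma(X)^{-1}(1-\Psi(X)\eta(\widehat X))$.
All the other terms in \eqref{lang} are invariant, and so $\Lambda$ is
too. The values at $1$ follow from the values of $\theta$ on $Q$.

It remains to bound the degrees. We have $\deg\theta\leq pn^2$. Sums and
right translations do not increase degrees. Apart from these, we have
used a bounded number of products, compositions, $p$th powers and
inversions of unitriangular matrices with at most $n^2$ rows.
\end{proof}

\subsubsection{An approximate lift exists}
Suppose that we have an unfolding $(\bA,B_i,w_i)$ of level $k$ and type
$(\lambda,e)$, with $w_i=0$ whenever $g_i\equiv1\bmod J^{2^k}$. An
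{\em approximate lift} consists of pointed lifts $\bA'\in U_{k+1}(\cA)$
of $\bA$ and $B_i'\in U_{k+1}(R((z_i)))$ of $B_i$, and of
$w_i'\in\eua[z_i,z_i^{-1}]$ with $w_i'=w_i$ unless $i$ is new, such that
\begin{equation}\label{approx}
\delta_i=\bA'B_i'-(B_i')^{(p)}E_i'\equiv0\bmod z_i^{8ne}
\quad\mbox{for }0\leq i\leq r.
\end{equation}
Here $E_i'\in U_{k+1}$ is formed from $A$ or $w_i'$ as in \eqref{unf}.
Note that $\delta_i$ lies in $M$. We claim that there is an approximate
lift of type $(\lambda,\omega e)$, where $\omega=(pn)^{O(1)}$ and
$\omega\geq2$.

We begin by bounding the values of invariants. If $Z^{(p)}=EZ$, then at
any valuation the largest pole order in $Z$ is at most the largest pole
order in $E$. So for an invariant $h$ of degree at most $N$, we have
$h[A]\in R_N$, and $h[E_g(w)]$ has degree at most $nN$ in $w$. Now
expand $h(BX)$ as a polynomial in the entries of $B$. Its coefficients
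are invariants of degree at most $N$ in $X$. Therefore, if $B$ is
pointed of type $(\lambda,e)$, then
\begin{equation}\label{type}
h[B^{(p)}E_iB^{-1}]\mbox{ has type }(\lambda,e_1),\qquad e_1=(n+1)Ne.
\end{equation}
This applies both at level $k$ and at level $k+1$. The value in
\eqref{type} is defined because of \eqref{cyclic} and, for $i=0$, the
hypothesis that $\Mon(A/R)\subseteq P$.

By Lemma \ref{read}, $\Mon(\bA/\cA)\subseteq Q$. So $\Lambda[\bA]$ and
$\Psi[\bA]$ are defined over $\cA$. They have type $(\lambda,e_1)$ by
\eqref{unf} and \eqref{type}, and $\Lambda[\bA]$ is a pointed lift of
$\bA$. At level $k+1$, put
$$A_i=\widehat B_i^{(p)}E_i\widehat B_i^{-1},\qquad\eta_i=\eta[A_i],
\qquad B_i'=(1+\mu[A_i])\widehat B_i.$$
Then $\eta_i$ and $\mu[A_i]$ have type $(\lambda,e_1)$ and coefficients
in $\eua$. Evaluating \eqref{lang} on the $Q'$-torsor of $A_i$ gives
$$(B_i')^{(p)}E_i(B_i')^{-1}=\Lambda[\bA](1+\Psi[\bA]\eta_i).$$
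For a new index $i=i_j$ we have $E_i=1$, and $E_i'=1+w_i'\gamma_j$ by
\eqref{linear}. Moreover $\Psi[\bA]$ expands at $c_i$ to
$\Psi(B_i)=\Ad(B_i)\Phi(B_i)^{-1}$. So, whatever the new $w_i'$ may be,
\begin{equation}\label{target}
(B_i')^{(p)}E_i'(B_i')^{-1}=\Lambda[\bA](1+\Psi[\bA]\eta_i'),
\end{equation}
where $\eta_i'=\eta_i+w_i'\Phi(B_i)\gamma_j$ for $i=i_j$, and
$\eta_i'=\eta_i$ if $i$ is not new.

Let $\ell=8ne+2e+e_1$. We now find $\zeta\in C\otimes\cA$ and the new
$w_i'$ such that
\begin{equation}\label{interp}
\zeta\equiv\eta_i'\bmod z_i^\ell\quad\mbox{for }0\leq i\leq r.
\end{equation}
Determine the coordinates $\zeta_1,\ldots,\zeta_s$ in the basis
$\gamma_j$ one at a time. Because $\Phi$ is unitriangular, the $j$th
coordinate of $\eta_i'$ for $i\neq i_j$ involves no new unknowns other
than $w_{i_1}',\ldots,w_{i_{j-1}}'$, which have already been chosen.
Take $\zeta_j$ to agree with these $r$ series modulo $z_i^\ell$. To do
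so, add up their polar parts, and correct the remaining $r\ell$
coefficients by a polynomial in $z_{i_j}^{-1}$ of degree less than
$r\ell$. This is Hermite interpolation with nodes in $\kappa$. So the
coefficients of $\zeta_j$ are $\kappa$-linear combinations of the
prescribed ones. At $i=i_j$, the $j$th coordinate of $\eta_i'$ is that
of $\eta_i$ plus $w_i'$. Hence \eqref{interp} determines $w_i'$, if we
ask that its exponents be less than $\ell$. All coefficients produced in
this way lie in $\eua$.

Put $e_2=e_1+r\ell$ and $e_3=e_1+e_2+\ell$. Each $w_{i_j}'$ has a pole
of order at most $e_2$, and each $\zeta_j$ has poles of order at most
$e_1+e_2$. Only the terms of $\eta_i$ and $\Phi(B_i)$ with exponent less
than $\ell+e_2$ are used, and their coefficients lie in
$R_{\lambda e_3}$. By induction on $j$, the coefficients of $\zeta_j$
and $w_{i_j}'$ lie in $R_{j\lambda e_3}$. So they all have type
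$(\lambda,2n^2e_3)$.

Set $\bA'=\Lambda[\bA](1+\Psi[\bA]\zeta)$. By \eqref{target},
$$\delta_i=\bA\cdot\Psi[\bA](\zeta-\eta_i')\cdot B_i,$$
which vanishes to order at least $\ell-2e-e_1=8ne$. Since
$e_3/e\leq(pn)^{O(1)}$, the claim is proved.

\subsubsection{Finding an exact lift}
Write $\bA'=\widehat\bA+\alpha$ and $B_i'=\widehat B_i+\beta_i$ with
$\alpha,\beta_i$ in $M$. Since $M^2=0$,
$$\delta_i=\bigl(\widehat\bA\widehat B_i-\widehat B_i^{(p)}E_i\bigr)
+\alpha B_i+\bA\beta_i-\beta_i^{(p)}E_i-B_i^{(p)}(E_i'-E_i).$$
By \eqref{linear}, this is an $\F_p$-affine function of $\alpha$, the
$\beta_i$ and the new $w_i'$. Terms of $\beta_i$ or $w_i'$ with exponent
at least $(9n+p)e$ have no effect on \eqref{approx}, and may be omitted.
So the search for an approximate lift of type $(\lambda,\omega e)$ is a
system of linear equations over $\F_p$, whose size is polynomial in $p$,
$n$, $\lambda$, $e$ and the size of $R$. By \S2.3.2 it has a solution.
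Compute any one.

For this solution, $\delta_i$ has type $(\lambda,(p+n)\omega e)$ and
vanishes to order $8ne$. Put $\lambda'=2p\omega\lambda$. For $j\geq8ne$
we have $\lambda(j+(p+n)\omega e)\leq\lambda'(j-4ne)$. So the entries of
$\delta_i$ lie in $z_i^{4ne}\cR_{\lambda'}$. For $b$ in $M$, the matrix
$B_i'+b$ satisfies \eqref{unf} at level $k+1$ exactly when
$$b=\bA^{-1}\bigl(b^{(p)}E_i-\delta_i\bigr).$$
Both $\bA^{-1}$ and $E_i$ have type $(\lambda,ne)$. Thus the right side
maps the set of $b$ with entries in $z_i^{3ne}\cR_{\lambda'}$ to itself.
It is a $z_i$-adic contraction there, since $pj-2ne>j$ for $j\geq3ne$.
Iteration from $b=0$ converges to a solution with coefficients in
$\eua$. We obtain an unfolding of level $k+1$ and type
$(2p\omega\lambda,\omega e)$, in which $w_i'=0$ whenever
$g_i\equiv1\bmod J^{2^{k+1}}$.

Start with the trivial unfolding of level $0$, which has type $(1,1)$.
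After $K$ steps we reach level $K$, with $\lambda$ and $e$ at most
$(pn)^{O(\log n)}$. The $B_i$ are infinite series. However, each linear
system uses them only up to exponent $O((p+n)\omega e)$, and computing
$b$ to a given precision requires the earlier series to only
$O((p+n)\omega e)$ further terms. So $(pn)^{O(\log n)}$ terms suffice
throughout. This completes the proof of Theorem \ref{unfold}.

\subsection{Monodromy groups and connecting cosets}

\begin{corollary}\label{mon}
Let $A\in U(R)$ be pointed, with entries in $R_1$. The following can be
computed in time polynomial in $(pn)^{\log n}$ and the size of the data.
\begin{enumerate}
\item The group $H=\Mon(A/R)$.
\item If $R=\euO$, and $A(u)=1$ at a rational place $u\neq u_0$ outside
$D$, the fibre of $T^0(A)$ at $u$, which is a coset
$\xi H\subseteq U(\F_p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Begin with $P=U(\F_p)$. Compute an unfolding along $P$, and then the
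classes \eqref{formula} for a basis of $\Hom(P,\F_p)$. If $b\in R$ and
$\wp(b)\in R_j$, then $b\in R_j$. So linear algebra finds the kernel of
$\chi\mapsto[\chi,A]$. If this kernel is zero, then by \eqref{test} no
maximal subgroup of $P$ contains $H$, and so $H=P$. Otherwise take a
nonzero $\chi$ in the kernel, replace $P$ by $\ker\chi\supseteq H$, and
repeat. There are fewer than $n^2$ rounds. This proves (1).

For (2), use Riemann--Roch to find $\phi\in\euO$ with $\phi(u_0)=0$ and
$\phi(u)=1$. Given $h\in U(\F_p)$, put $B=1+\phi(h^{-1}-1)$ and
$A_h=B^{(p)}AB^{-1}$. Then $A_h$ equals $1$ at both places, and so is
defined over $\euO_u$. Over $\euO$, the component $T^0(A_h)$ has fibres
$H$ at $u_0$ and $h^{-1}\xi H$ at $u$. Passing to $\euO_u$ identifies
the two fibres of $T(A_h)$ by the identity map of $U(\F_p)$. For a
subgroup $H'\supseteq H$, the subtorsor $T^0(A_h)H'$ therefore descends
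to $\euO_u$ if and only if $h^{-1}\xi\in H'$. Hence
$$H_h=\Mon(A_h/\euO_u)=\langle H,h^{-1}\xi\rangle.$$
After replacing $D$ by a multiple, we can compute this group by (1).

Start with $h=1$. If $H_h=H$, then $\xi H=hH$. If not, choose a maximal
subgroup $H'$ of $H_h$ that contains $H$, and choose
$g\in H_h\setminus H'$. As $H'$ is normal of index $p$, we have
$H_{hg^a}\subseteq H'$ for one $a$ with $0\leq a<p$. Find this $a$ by
trial, and replace $h$ by $hg^a$. Again there are fewer than $n^2$
rounds.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $p>n$, then $m=|G|$, and we construct the splitting field by
successive factorization as in \cite{landau}. So assume that $p\leq n$.
Below, ``polynomial'' means polynomial in $n$, $m$, $d$ and $\log q$.

\subsubsection{A split place}
Choose a prime $l$, of polynomial size, that exceeds both $n$ and the
degree of the discriminant of $f$. Choose $\tau$ of degree $l$ over
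$\F_q$, and let $\kappa$ be the splitting field over $\F_q(\tau)$ of the
separable polynomial $f(\tau,X)$. The $q^l$th power map permutes its
roots, and so defines a Frobenius element $\varphi\in G$. A $p$-element
of $S_n$ has order at most $n$. Thus $\varphi$ has order at most $mn$,
and $[\kappa:\F_q]\leq lmn$. Also $|\kappa|\geq2^l>n^2$.

Rename $t-\tau$ as $t$. The roots $\alpha_1,\ldots,\alpha_n$ of $f$ now
lie in $\kappa[[t]]$, and can be computed to polynomial precision. Put
$\Omega=\kappa(t,\alpha_1,\ldots,\alpha_n)$ and
$G_0=\Gal(\Omega/\kappa(t))$. The quotient $G/G_0$ is the group of an
extension of constants, whose degree divides $n!$ and so is prime to
$l$. Therefore $G=\langle G_0,\varphi\rangle$. It remains to compute
$G_0$. Note that $[G_0:O_p(G_0)]\leq m$.

\subsubsection{An invariant flag}
We first explain how to find all $\F_p$-linear relations among given
sums $\sum_jb_j(t,\alpha_j)/f_X(t,\alpha_j)$, where
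$b_j\in\kappa[t,X]$ has degree less than $n$ in $X$ and at most $d'$ in
$t$, for some $d'\geq d$. The method is that of Christol's theorem
\cite{christol,bccd}. For such a polynomial $b$, write
$$bf^{p-1}=\sum_{0\leq a,c<p}t^aX^cb_{a,c}^p.$$
Each $b_{a,p-1}$ satisfies the same degree bounds as $b$. Divide by
$f^p$ and take residues at $X=\alpha_j$, to get
$$\frac{b(t,\alpha_j)}{f_X(t,\alpha_j)}
=\sum_{a=0}^{p-1}t^a
\left(\frac{b_{a,p-1}(t,\alpha_j)}{f_X(t,\alpha_j)}\right)^p.$$
So the $p$ operators $\sum y_it^i\mapsto\sum y_{pi+a}^{1/p}t^i$ lift to
explicit $\F_p$-linear maps on the space of tuples $(b_j)$. A power
series is zero exactly when it and all its iterated images have constant
term zero. Hence the tuples with sum zero form the largest subspace that
is stable under these maps and on which the constant term of the sum
vanishes. Linear algebra finds this subspace. Multiplying by $f_X$ and
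reducing modulo $f$, we can treat sums $\sum_jb_j(t,\alpha_j)$ as well.

Let $W=(\alpha_j^{i-1})_{i,j}$. It is invertible over $\kappa[[t]]$, and
$g\in G_0$ sends it to $Wg$, where $g$ is regarded as a permutation
matrix. Let $\mathfrak G\subseteq M_n(\F_p)$ be the span of $G_0$. The
$\Omega$-span of $W\mathfrak G$ is Galois stable, and so is defined over
$\kappa(t)$. Its annihilator is therefore spanned by
$$\mathcal V=\{V\in M_n(\kappa(t)):\tr(VW)=0\}.$$
The entries of $W$ are integral over $\kappa[t]$, with poles at infinity
no worse than that of $t^{nd}$. Taking Pl\"ucker coordinates, we see
that the span of $W\mathfrak G$, and hence $\mathcal V$, has height at
most $n^3d$. Thus $\mathcal V$ is spanned by polynomial matrices of
degree at most $n^3d$. The preceding paragraph finds these. It then
finds $\mathfrak G$, as the set of $g\in M_n(\F_p)$ with $\tr(VWg)=0$
for all $V\in\mathcal V$.

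A composition series for a module over a matrix algebra over $\F_p$ can
be computed deterministically in time polynomial in $n$ and $p$
\cite{ronyai}. Apply this to $\mathfrak G$ acting on $\F_p^n$. The
normal $p$-subgroup $O_p(G_0)$ acts trivially on each composition
factor. So after a change of basis in $\F_p^n$, which multiplies $W$ on
the right by a matrix over $\F_p$, we have
$O_p(G_0)\subseteq U(\F_p)$.

\subsubsection{A unipotent equation}
Permute the rows of $W$ so that its leading principal minors are units.
We have $W^{(p)}=A_0W$ for a matrix $A_0$ over $\kappa[t]$, obtained by
reducing the powers $X^{p(i-1)}$ modulo $f$. Factor $W=YZ$ with $Y$
lower triangular and $Z\in U(\kappa[[t]])$. Let $L$ be generated over
$\kappa(t)$ by the entries of $Y$. The factorization is unique, so
$$H=\Gal(\Omega/L)=G_0\cap U(\F_p)\supseteq O_p(G_0).$$
Thus $[L:\kappa(t)]\leq m$ and $\Omega=L(Z)$. Moreover $Z^{(p)}=AZ$,
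where $A=(Y^{(p)})^{-1}A_0Y$ lies in $U(L)$.

The entries of $Y$ are quotients of minors of $W$. So they are functions
of polynomial degree on $L$. A nonzero function cannot vanish to an
order that exceeds its degree. Consequently, a primitive element for
$L$, its minimal polynomial, and expressions for the entries of $Y$ are
found by linear algebra from polynomially many Taylor coefficients.
Since $m$ is not given, we try $1,2,4,\ldots$ as bounds for
$[L:\kappa(t)]$. We accept a lower triangular candidate $\widetilde Y$,
with entries in an explicit algebraic subfield of $\kappa((t))$, when
$\widetilde Y\equiv Y\bmod t$ and
$\widetilde A=(\widetilde Y^{(p)})^{-1}A_0\widetilde Y$ is upper
unitriangular. This test is conclusive. Indeed, there is then a solution
$\widetilde Z\in U(\kappa[[t]])$ of
$\widetilde Z^{(p)}=\widetilde A\widetilde Z$ with
$\widetilde Z\equiv Z\bmod t$. The matrices $\widetilde Y\widetilde Z$
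and $W$ solve the same \'etale equation and agree modulo $t$. So they
are equal, and $\widetilde Y=Y$.

The place $t=0$ splits completely in $\Omega$. So the places $u$ of $L$
above it correspond to the $\kappa(t)$-embeddings
$\iota_u:L\to\kappa((t))$. Let $u_0$ correspond to the inclusion, and
put $Z_{u_0}=Z$. For each other $u$, all solutions of
$Z_u^{(p)}=\iota_u(A)Z_u$ in $U$ are defined over $\kappa((t))$, and
have poles no worse than those of $\iota_u(A)$. Compute one to
polynomial precision, entry by entry.

Fix $u$. By weak approximation, find $B\in U(L)$, with entries of
polynomial degree, such that $BZ$ and $\iota_u(B)Z_u$ are both congruent
to $1$ modulo $t$. Then $A'=B^{(p)}AB^{-1}$ is regular and equal to $1$
at $u_0$ and $u$. Take for $D$ a positive divisor of polynomial degree
that bounds its poles and avoids these places. The ring $\euO$ is
normal, and $BZ$ is a generic point of $T^0(A')$. So
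$\Mon(A'/\euO)=H$. Corollary \ref{mon} computes $H$ and, if $u\neq u_0$,
the fibre $\xi H$ of $T^0(A')$ at $u$. The point $\iota_u(B)Z_u\xi$ lies
on $T^0(A')$. Hence $Z\mapsto Z_u\xi$ extends $\iota_u$ to an element
$g_u\in G_0$, which we read off from
$$Wg_u=\iota_u(Y)Z_u\xi.$$
Together with $g_{u_0}=1$, these elements represent the cosets of $H$ in
$G_0$. Undoing the change of basis, we obtain permutations that generate
$G_0$. We have used Corollary \ref{mon} at most $m$ times, on data of
polynomial size. Since $p\leq n$, Theorem \ref{main} follows.

\section{Example: $n=3$}
We illustrate how \eqref{formula} recovers a character that is not a
linear function of the matrix entries. Let $p$ be odd, let $\Theta$ be
the nilpotent Jordan block of size $3$, and let
$P=\{1+a\Theta+b\Theta^2:a,b\in\F_p\}$. An echelon sequence is
$g_2=1+\Theta$, $g_3=1+\Theta^2$. The character $\chi$ with
$\chi(g_2)=0$ and $\chi(g_3)=1$ is $b-\binom a2$. We have
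$$E_{g_2}(w)=1+w\Theta+\binom w2\Theta^2,\qquad
E_{g_3}(w)=1+w\Theta^2.$$

Let $A=1+\beta\Theta+\epsilon\Theta^2$ with $\beta,\epsilon\in\eua$. For
$i=2,3$, choose $\phi_i\in\kappa[z_i^{-1}]$ with value $1$ at $c_0$, and
with value $0$ at $c_j$ for $j\neq0,i$. Put
$$w_2=\beta\phi_2,\qquad
w_3=\Bigl(\epsilon-\binom\beta2\Bigr)\phi_3,\qquad
\bA=E_{g_2}(w_2)E_{g_3}(w_3).$$
All these matrices commute, and
$\Delta_i=E_i\bA^{-1}\equiv1\bmod z_i$ for each $i$. So \eqref{unf}
holds with $B_i=\prod_{j\geq0}\Delta_i^{(p^j)}$. Formula \eqref{formula}
gives $[\chi,A]=\epsilon-\binom\beta2$.

This agrees with the classical calculation. On the $P$-torsor,
$Z_{12}=Z_{23}$, $\wp(Z_{12})=\beta$ and
$\wp(Z_{13})=\beta Z_{12}+\epsilon$. The relative invariant for $\chi$
is $Z_{13}-\binom{Z_{12}}2$, and $\wp$ sends it to
$\epsilon-\binom\beta2$.

Here poles of order $2$ in the $w_i$ suffice, because $P$ is abelian. In
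general, \S2.3.2 interpolates each layer to an order that exceeds the
poles of the earlier layers. This costs a factor $(pn)^{O(1)}$ for each
of the $\lceil\log_2n\rceil$ layers, and is the only reason that the
bound in Theorem \ref{main} is not polynomial in $n$.

\end{document}
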